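\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hd}{\dot{H}}
\DeclareMathOperator{\supp}{supp}

\title{Markov properties of Whittle--Mat\'ern fields on compact metric graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Whittle--Mat\'ern field on a compact metric graph solves
$L^{\alpha/2}u=\W$, where $L=\kappa^2-\nabla(a\nabla)$, $\alpha>1/2$, and $\W$ is
white noise. Bolin, Simas and Wallin proved that, for sufficiently regular
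coefficients, $u$ is Markov of order $\alpha$ when $\alpha\in\N$, and that, for
constant coefficients, $u$ is not Markov when $\alpha\notin\N$. We give a short,
self-contained proof. For integer $\alpha$, we multiply a Cameron--Martin function
by an indicator. For other $\alpha$, we write a covariance that the Markov property
would force to vanish as the integral of a function of one sign. The proof shows
that $u$ is Markov if and only if $\alpha\in\N$ for all measurable coefficients
that are bounded above and away from zero. We also give a brief proof of the same
authors' theorem that isotropy is incompatible with the Markov property.
\end{abstract}

\section{Introduction}

Many Gaussian models are tractable because of conditional independence. It gives
sparse precision matrices in spatial statistics \cite{RueHeld}, and it is a basic
property of the free field \cite{Nelson}. For fields with a continuous parameter,
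the appropriate notion goes back to McKean \cite{McKean}, who conditioned on the
germ of the field along the boundary of a set. Pitt \cite{Pitt} and K\"unsch
\cite{Kunsch} related this notion to locality of the Cameron--Martin space, and
\cite{Rozanov} gives a systematic account.

This paper concerns Gaussian random fields (GRFs) on a compact metric graph
$\Gamma$. This is a connected space obtained by gluing finitely many intervals
$e=[0,\ell_e]$, the edges, at their endpoints, the vertices. Loops and multiple
edges are allowed, and $d$ denotes the shortest-path, or geodesic, distance. Two
families of GRFs on $\Gamma$ are in common use. The isotropic fields of
\cite{AMR} have a covariance that is a function of a distance. The generalized
Whittle--Mat\'ern fields of \cite{BSW24,BKKS} are the solutions of
\begin{equation}\label{eq:spde}
  L^{\alpha/2}u=\W,\qquad L=\kappa^2-\nabla(a\nabla),\qquad \alpha>1/2,
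\end{equation}
where $\W$ is Gaussian white noise. (We omit a constant factor $\tau$ in front of
$u$, which has no effect on Markov properties.)

We use the Markov properties formulated in \cite{BSW}. For $A\subset\Gamma$, let
$A_\varepsilon=\{s:d(s,A)<\varepsilon\}$ and
\[
  \F(A)=\sigma(u(s):s\in A),\qquad
  \F_+(A)=\bigcap_{\varepsilon>0}\F(A_\varepsilon).
\]
All $\sigma$-algebras are completed. A $\sigma$-algebra \emph{splits} two others
if they are conditionally independent given it.

\begin{Definition}\label{def:markov}
The field $u$ is \emph{Markov} if $\F_+(\partial S)$ splits $\F_+(\overline S)$
and $\F_+(\Gamma\setminus S)$ whenever $S\subset\Gamma$ is open.
\end{Definition}

\begin{Definition}\label{def:order}
The field $u$ is \emph{Markov of order $p$} if it has $p-1$ weak derivatives (see
Section~\ref{sec:prelim}) and the same splitting holds with $\F_+(\partial S)$
replaced by the $\sigma$-algebra generated by $u,u',\dots,u^{(p-1)}$ on
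$\partial S$. At a vertex, derivatives are taken along every incident edge.
\end{Definition}

The main theorem of Bolin, Simas and Wallin \cite[Theorem~4]{BSW} says that the
solution of \eqref{eq:spde} is Markov if $\alpha\in\N$ and the coefficients are
sufficiently regular, and that the converse holds if $a$ and $\kappa$ are
constant. Their Theorem~5 identifies $\F_+(\partial S)$ when $\partial S$ is
finite, and thereby the order of the Markov property. They describe the domain of
$L^{\alpha/2}$ as a Sobolev space with vertex conditions and then apply K\"unsch's
theorem. For the converse, they use Peetre's theorem to represent $L^\alpha$ as a
differential operator. They then expand $L^\alpha$ in a series on locally
polynomial functions and compare coefficients.

Our proof needs neither of these two theorems, nor the description of the domains,
nor a series expansion. The direct part rests on the fact that multiplication by
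$1_S$ commutes with $L$ on functions that vanish near $\partial S$. The converse
rests on the identity
\[
  (L^\alpha f,g)=\pm c\int_0^\infty t^\alpha\,\bigl((t+L)^{-1}f,g\bigr)\,dt,
  \qquad c>0,
\]
for $\alpha\notin\N$ and $f,g$ with disjoint supports. If $f,g\ge0$, the integrand
is nonnegative. The argument also proves more. The equivalence holds for bounded
measurable coefficients, and $\F_+(Z)$ is identified for every closed set $Z$. We
are not aware of an earlier statement of the converse for variable coefficients.

Several of the ideas are known. The passage between conditional independence and
orthogonality is in the spirit of \cite{Nelson,Pitt,Kunsch}; we prove directly
what we need of it. Ooi \cite{Ooi} established the corresponding equivalence for
fields associated with Dirichlet forms. The closest precedent for the converse is
due to Ignatev, Nazarov, Nichitenko and Tursunbaev \cite{INNT}. They use the heat
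semigroup to find the sign of $((-\Delta)^\alpha f,g)$ for nonnegative $f,g$ with
$fg=0$, and they note that their argument applies to elliptic operators with smooth
coefficients. Our identity is a resolvent version of theirs, obtained from
Balakrishnan's formula \cite{Bala}, which is also used in \cite{BSW}. Reducing the
identification of $\F_+(Z)$ to an approximation problem is classical
\cite{Pitt,PittRobeva} and is also the route taken in \cite{BSW}. Our test
functions for rough coefficients come from the integral recurrence for
Tchebycheffian B-splines \cite{BP}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:iso}, which is
independent of the later sections, treats isotropic fields. The main results are
stated in Section~\ref{sec:gwm} and proved in Section~\ref{sec:proofs}. The paper
ends with a discussion and an appendix containing three auxiliary lemmas.

\section{Notation and preliminaries}\label{sec:prelim}

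All functions are real-valued and all GRFs are centered. We write $(\cdot,\cdot)$
for the inner product of $L_2(\Gamma)$. A function vanishes \emph{near} a set if
it vanishes on a neighborhood of that set. The letter $C$ denotes a constant that
may change from line to line.

Let $H(A)$ be the closed span of $\{u(s):s\in A\}$ in $L_2(\Omega)$, and let
$H_+(A)=\bigcap_{\varepsilon>0}H(A_\varepsilon)$. Within $H(\Gamma)$, orthogonal
subspaces are independent, and conditioning on a closed subspace is the orthogonal
projection onto it. A map $v:e\to H(\Gamma)$ has \emph{weak derivative}
$v':e\to H(\Gamma)$ if $\frac{d}{dt}\E(Xv(t))=\E(Xv'(t))$ for all $t\in e$ and
$X\in H(\Gamma)$. It is \emph{weakly continuous} if each $t\mapsto\E(Xv(t))$ is
continuous.

We use two standard facts about splitting. First, if
$\mathcal C\subset\mathcal B$ splits $\mathcal A$ and $\mathcal B$, then
$\E(Y|\mathcal B)=\E(Y|\mathcal C)$ for every integrable $\mathcal A$-measurable
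$Y$. Second, if every member of a decreasing sequence of $\sigma$-algebras splits
$\mathcal A$ and $\mathcal B$, then so does their intersection, by reverse
martingale convergence.

\section{Isotropic random fields}\label{sec:iso}

Let $\widetilde d$ be the geodesic metric or the resistance metric of \cite{AMR},
which is the effective resistance when each edge has resistance equal to its
length. Suppose that $\Gamma$ properly contains a cycle $K$, of length $\ell$, and
that each component of $\Gamma\setminus K$ has exactly one boundary point. This
holds for every graph built from a cycle by successively attaching graphs at
single points, and hence for all graphs in \cite[Theorem~3]{BSW}. By the series and
parallel laws, $\widetilde d$ is additive across a cut point, and two points of $K$
at arc distance $x\le\ell/2$ are at distance $x$ (geodesic) or $x(\ell-x)/\ell$
(resistance).

\begin{Theorem}\label{thm:iso}
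Let $\Gamma$ be as above, and let $u$ be a GRF with covariance
$r(\widetilde d(s,t))$, where $r$ is continuous. If $u$ is Markov of order $1$,
then its covariance is constant.
\end{Theorem}

\begin{proof}
We may assume that $r(0)=1$. Let $v$ be the boundary point of a component $U$ of
$\Gamma\setminus K$, and let $D$ be the $\widetilde d$-diameter of $K$. The fields
on $K$ and on $U$ are independent given $u(v)$. Hence, for some $\delta>0$,
\[
  r(x+y)=r(x)r(y),\qquad 0\le x\le D,\quad 0\le y\le\delta .
\]
Since $r$ is continuous, $r(x)=e^{-cx}$ on $[0,D]$ for some constant $c$.

Take equally spaced points $s_1,s_2,s_3,s_4$ on $K$. Let $p$ be the correlation
between adjacent points and $q$ that between opposite points. The set
$\{s_2,s_4\}$ separates $s_1$ from $s_3$ in $\Gamma$, and
$\E(u(s_1)|u(s_2),u(s_4))=p\,(u(s_2)+u(s_4))/(1+q)$. The Markov property therefore
gives $q(1+q)=2p^2$. For the geodesic metric $q=p^2$, so $q=1$. For the resistance
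metric, $p=z^3$ and $q=z^4$ with $z=e^{-c\ell/16}$, so $(1-z^2)^2=0$. In both cases
$c=0$. Thus $u(s)=u(t)$ almost surely for nearby $s$ and $t$, and hence for all
$s$ and $t$, since $\Gamma$ is connected.
\end{proof}

This is \cite[Theorem~3]{BSW}, where the constant field is tacitly excluded. The
factorization at a cut point also appears in \cite{BSWlink}, which treats a larger
class of graphs through graphical models.

\section{Generalized Whittle--Mat\'ern fields}\label{sec:gwm}

\subsection{Definitions and preliminaries}

The following assumption is in force from now on.

\begin{Assumption}\label{ass:basic}
The functions $a,\kappa:\Gamma\to(0,\infty)$ are measurable, bounded, and bounded
away from zero.
\end{Assumption}

Let $H^1(\Gamma)$ consist of the continuous functions on $\Gamma$ that belong to
$H^1(e)$ on each edge. Let $L$ be the self-adjoint operator of the closed form
\[
  (f,g)_1=\int_\Gamma(af'g'+\kappa^2fg),\qquad f,g\in H^1(\Gamma).
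\]
Integration by parts shows that $f\in D(L)$ exactly when $f\in H^1(\Gamma)$,
$af'\in H^1(e)$ on each edge, and the outward fluxes $af'$ sum to zero at each
vertex. In that case $Lf=\kappa^2f-(af')'$. For Lipschitz $a$, this is the operator
of \cite{BSW}. It is strictly positive and has an orthonormal eigenbasis $(e_k)$
with eigenvalues $(\lambda_k)$.

For $\alpha\ge0$, let $\Hd^\alpha=D(L^{\alpha/2})$, with inner product
$(f,g)_\alpha=(L^{\alpha/2}f,L^{\alpha/2}g)$ and norm $\|\cdot\|_\alpha$. Then
$\Hd^0=L_2(\Gamma)$. As for any positive closed form
\cite[Theorem~VI.2.23]{Kato}, $\Hd^1$ is the form domain $H^1(\Gamma)$, and the two
meanings of $(f,g)_1$ agree. By the spectral theorem,
\begin{equation}\label{eq:recursion}
  \Hd^{\alpha+2}=\{f\in D(L):Lf\in\Hd^\alpha\},\qquad
  (f,g)_{\alpha+2}=(Lf,Lg)_\alpha .
\end{equation}

Now let $\alpha>1/2$. Then $\Hd^\alpha$ embeds continuously in $C(\Gamma)$
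(Lemma~\ref{lem:embed}), so for each $s\in\Gamma$ there is $\rho_s\in\Hd^\alpha$
with $(h,\rho_s)_\alpha=h(s)$ for all $h$. White noise is a linear isometry $\W$
from $L_2(\Gamma)$ onto a space of centered Gaussian variables. Put
$X_h=\W(L^{\alpha/2}h)$ for $h\in\Hd^\alpha$. The solution of \eqref{eq:spde} is
\[
  u(s)=\sum_k\lambda_k^{-\alpha/2}\,\W(e_k)\,e_k(s)=X_{\rho_s}.
\]
The $\rho_s$ span a dense subspace of $\Hd^\alpha$, so
$H(\Gamma)=\{X_h:h\in\Hd^\alpha\}$. Moreover,
\begin{equation}\label{eq:dictionary}
  \E(X_gX_h)=(g,h)_\alpha,\qquad \E(X_hu(s))=h(s).
\end{equation}
In particular, \emph{$X_h$ is orthogonal to $H(A)$, or equivalently independent of
$\F(A)$, exactly when $h$ vanishes on $A$.}

\subsection{Markov properties}

The main theorem is the following. It contains both parts of
\cite[Theorem~4]{BSW}.

\begin{Theorem}\label{thm:main}
Let Assumption~\ref{ass:basic} hold and let $\alpha>1/2$. The solution $u$ of
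\eqref{eq:spde} is Markov if and only if $\alpha\in\N$.
\end{Theorem}

\subsection{Order \texorpdfstring{$\alpha$}{alpha} Markov properties}

Let $\alpha\in\N$. For $h\in\Hd^\alpha$, define the quasi-derivatives
$D_0h,\dots,D_\alpha h$ by
\[
  D_{2j}h=L^jh,\qquad D_{2j+1}h=a\,(L^jh)'.
\]
Their $L_2$ norms are at most $C\|h\|_\alpha$. For $k<\alpha$, on each edge,
\begin{equation}\label{eq:system}
  (D_kh)'=
  \begin{cases}
    a^{-1}D_{k+1}h, & k\text{ even},\\
    \kappa^2D_{k-1}h-D_{k+1}h, & k\text{ odd}.
  \end{cases}
\end{equation}
So, for $k<\alpha$, the map $h\mapsto(D_kh)_e$ is bounded from $\Hd^\alpha$ to
$H^1(e)$, where the subscript denotes restriction to $e$. Hence there is a unique
$(D_ku)_e(t)\in H(\Gamma)$ such that
\[
  \E\bigl(X_h\,(D_ku)_e(t)\bigr)=(D_kh)_e(t),\qquad h\in\Hd^\alpha .
\]
The \emph{jet} of $h$ on a closed set $Z$ is the family of values $(D_kh)_e(t)$,
where $k<\alpha$ and $(t,e)$ runs over all representations of points of $Z$. The
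jet of $u$ is defined in the same way. Let $H_\alpha(Z)$ be its closed span, and
let $\F_\alpha(Z)=\sigma(H_\alpha(Z))$.

Regularity of the coefficients is needed only to pass to ordinary derivatives. The
following condition is part of \cite[Assumption~3]{BSW}.

\begin{Assumption}\label{ass:smooth}
If $\alpha\ge2$, then $a_e\in W^{\alpha-1,\infty}(e)$ and
$\kappa_e\in W^{\alpha-2,\infty}(e)$ on each edge.
\end{Assumption}

\begin{Theorem}\label{thm:order}
Let Assumption~\ref{ass:basic} hold and let $\alpha\in\N$.
\begin{enumerate}
\item[(i)] For every closed $Z\subset\Gamma$, we have $H_+(Z)=H_\alpha(Z)$ and
$\F_+(Z)=\F_\alpha(Z)$.
\item[(ii)] Under Assumption~\ref{ass:smooth}, $u$ has $\alpha-1$ weakly
continuous weak derivatives on each edge, and $H_\alpha(Z)$ is the closed span of
$u,u',\dots,u^{(\alpha-1)}$ on $Z$. Consequently, $u$ is Markov of order $\alpha$.
\end{enumerate}
\end{Theorem}

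The case where $Z=\partial S$ is finite gives \cite[Theorem~5]{BSW}.

\section{Proofs of the main results in Section~\ref{sec:gwm}}\label{sec:proofs}

We begin with the locality of the integer powers of $L$.

\begin{Lemma}\label{lem:cut}
Let $n\ge0$ be an integer and let $S\subset\Gamma$ be open. If $h\in\Hd^n$
vanishes near $\partial S$, then $1_Sh\in\Hd^n$ and $(1_Sh,\,h-1_Sh)_n=0$.
\end{Lemma}

\begin{proof}
Near each point, $1_Sh$ coincides with $h$ or with $0$. The conditions that define
$H^1(\Gamma)$ and $D(L)$ are local. So, if $h\in H^1(\Gamma)$, then
$1_Sh\in H^1(\Gamma)$ and $(1_Sh)'=1_Sh'$. This gives the case $n=1$, and the case
$n=0$ is trivial. Likewise, if $h\in D(L)$, then $1_Sh\in D(L)$,
$L(1_Sh)=1_SLh$, and $Lh$ vanishes near $\partial S$. By \eqref{eq:recursion}, the
case $n$ implies the case $n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, direct part]
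Let $\alpha\in\N$, let $S$ be open, and put $O=(\partial S)_\varepsilon$. Let
$w(s)=u(s)-\E(u(s)|\F(O))$, which is orthogonal to $H(O)$.

Fix $s\in S$ and write $w(s)=X_h$. Then $h$ vanishes on $O$, so
Lemma~\ref{lem:cut} applies to it. The function $g=h-1_Sh$ vanishes on $O\cup S$,
while $w(s)\in H(O\cup S)$. Hence
\[
  \|g\|_\alpha^2=(g,h)_\alpha=\E(X_g\,w(s))=0 .
\]
Thus $\E(w(s)w(t))=\E(w(s)u(t))=h(t)=0$ for every $t\notin S$.

It follows that the Gaussian families $u|_O$, $w|_S$ and $w|_{\Gamma\setminus S}$
are independent. So $\F(O)$ splits $\F(O\cup S)$ and
$\F(O\cup(\Gamma\setminus S))$. These contain $\F_+(\overline S)$ and
$\F_+(\Gamma\setminus S)$, respectively, because $O\cup S$ and
$O\cup(\Gamma\setminus S)$ are neighborhoods of the compact sets $\overline S$ and
$\Gamma\setminus S$. Letting $\varepsilon\downarrow0$ shows that
$\F_+(\partial S)$ splits $\F_+(\overline S)$ and $\F_+(\Gamma\setminus S)$.
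\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, converse part]
\emph{Step 1: If $u$ is Markov and $f,g\in\Hd^\alpha$ have disjoint supports, then
$(f,g)_\alpha=0$.}
Choose an open set $S\supset\supp f$ whose closure misses $\supp g$. Put
$\mathcal A=\F_+(\overline S)$, $\mathcal B=\F_+(\Gamma\setminus S)$ and
$\mathcal C=\F_+(\partial S)\subset\mathcal A\cap\mathcal B$. Then $X_f$ is
independent of $\mathcal B$, and $X_g$ is independent of $\mathcal A$. For
$Y=\E(X_f|\mathcal A)$, the Markov property gives
\[
  \E(Y|\mathcal B)=\E(Y|\mathcal C)=\E(X_f|\mathcal C)=0 .
\]
So $X_f-Y$ has conditional mean zero given $\mathcal A$, and also given
$\mathcal B$. It is therefore orthogonal to every $u(s)$, and hence to $X_g$. Thus
$(f,g)_\alpha=\E(YX_g)=0$.

\smallskip
\emph{Step 2: An identity.}
Let $\alpha\notin\N$, $n=\lceil\alpha\rceil$ and $R_t=(t+L)^{-1}$ for $t\ge0$. Let
$f,g\in D(L^n)$ have disjoint supports. Since $L$ does not enlarge supports,
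$(L^kf,g)=0$ for $k<n$. Applying $R_tL=I-tR_t$ a total of $n$ times gives
$(R_tL^nf,g)=(-t)^n(R_tf,g)$. Next, since $-1<\alpha-n<0$, scaling shows that
\[
  \lambda^{\alpha-n}=c\int_0^\infty\frac{t^{\alpha-n}}{t+\lambda}\,dt,
  \qquad\lambda>0,
\]
with a constant $c>0$. By the spectral theorem and Fubini's theorem,
\begin{equation}\label{eq:sign}
  (f,g)_\alpha=(L^{\alpha-n}L^nf,g)
  =(-1)^n c\int_0^\infty t^\alpha\,(R_tf,g)\,dt .
\end{equation}

\smallskip
\emph{Step 3: A choice of $f$ and $g$ for which the integral is positive.}
Let $G_s$ represent evaluation at $s$ in $\Hd^1$, and let
$G(s,s')=(G_s,G_{s'})_1=G_s(s')$. The bound
$|h(s)-h(s')|\le C\,d(s,s')^{1/2}\|h\|_1$ shows that $G$ is continuous. Also
$G(s,s)>0$, since $(1,G_s)_1=1$. Hence $G>0$ on $I\times I$ for some open interval
$I$ in an edge.

Choose nonzero $f,g\ge0$ in $D(L^n)$ with disjoint compact supports in $I$. If $a$
and $\kappa$ are smooth on $I$, as in \cite{BSW}, such functions can be taken from
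$C_c^\infty(I)$. In general they are provided by Lemma~\ref{lem:bump}. Since
$(R_0f)(s)=(R_0f,G_s)_1=(f,G_s)$, we have
\[
  (R_0f,g)=\int_I\int_I G(s,s')\,f(s')\,g(s)\,ds'\,ds>0 .
\]
Further, $v=R_tf$ is nonnegative for every $t\ge0$. Indeed, testing $(t+L)v=f$
against $v_-=\max(-v,0)\in H^1(\Gamma)$ gives
$-t\|v_-\|_0^2-\|v_-\|_1^2=(f,v_-)\ge0$, so $v_-=0$.

Thus $t\mapsto(R_tf,g)$ is continuous, nonnegative, and positive at $0$. By
\eqref{eq:sign}, $(f,g)_\alpha\neq0$, and by Step~1, $u$ is not Markov.
\end{proof}

This completes the proof of the main theorem. For Theorem~\ref{thm:order} we need
an approximation lemma, which is a matter of finite-dimensional linear algebra.

\begin{Lemma}\label{lem:approx}
Let $\alpha\in\N$ and let $Z$ be finite. Every $h\in\Hd^\alpha$ with zero jet on
$Z$ is a limit in $\Hd^\alpha$ of functions that vanish near $Z$.
\end{Lemma}

\begin{proof}
The subspace
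$\mathcal D=\{g\in\Hd^\alpha:D_\alpha g=0\text{ a.e.\ near }Z\}$ is dense. For
$\alpha=2m$, this holds because $D_\alpha=L^m$ is unitary from $\Hd^\alpha$ onto
$L_2(\Gamma)$. For $\alpha=2m+1$, the map $L^m$ is unitary onto $\Hd^1$, so it
suffices to approximate $f\in\Hd^1$ by functions whose derivative vanishes near
$Z$. To do this, keep the vertex values of $f$, and on each edge replace $f'$ by
$1_{e\setminus Z_\varepsilon}(f'+c_{e,\varepsilon})$. Here the constant
$c_{e,\varepsilon}$ is chosen to preserve $\int_ef'$, and it tends to $0$ with
$\varepsilon$.

Let $Jg$ be the jet of $g$ on $Z$. The map $J$ is bounded and has
finite-dimensional range, so $J\mathcal D=J\Hd^\alpha$. Let
$T:J\Hd^\alpha\to\mathcal D$ be a linear right inverse of $J$. Take
$g_k\in\mathcal D$ with $g_k\to h$, and put $h_k=g_k-TJg_k$. Then
$h_k\in\mathcal D$ and $Jh_k=0$, and $h_k\to h$ because $Jh=0$. Near a point of
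$Z$, along each incident edge, \eqref{eq:system} is a homogeneous linear system for
$(D_0h_k,\dots,D_{\alpha-1}h_k)$ with bounded coefficients and zero initial value.
By Gronwall's inequality, $h_k$ vanishes near $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
(i) If $X_g\perp H(Z_\varepsilon)$, then $g$ vanishes on $Z_\varepsilon$ and has
zero jet on $Z$, so $X_g\perp H_\alpha(Z)$. Hence $H_\alpha(Z)\subset H_+(Z)$.

Now let $X_h\in H_+(Z)$ be orthogonal to $H_\alpha(Z)$. Then $h$ has zero jet on
$Z$, and $(h,g)_\alpha=0$ for every $g\in\Hd^\alpha$ that vanishes near $Z$. Let
$U$ be a component of $\Gamma\setminus Z$. It is open, and $\partial U\subset Z$.
Moreover, $\partial U$ is finite, because a connected set meets each edge in at
most two intervals. By Lemma~\ref{lem:approx}, there are $h_k\to h$ that vanish
near $\partial U$. By Lemma~\ref{lem:cut}, $g_k=1_Uh_k$ lies in $\Hd^\alpha$ and is
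orthogonal to $h_k-g_k$. It has compact support in $U$, so it is also orthogonal to
$h$. Therefore
\[
  \|g_k\|_\alpha^2=(g_k,h_k-h)_\alpha,
  \qquad\text{and so}\qquad
  \|g_k\|_\alpha\le\|h_k-h\|_\alpha\to0 .
\]
Convergence in $\Hd^\alpha$ implies pointwise convergence, so $h=0$ on $U$. Since
$U$ was arbitrary and $h=0$ on $Z$, we get $h=0$. Thus $H_+(Z)=H_\alpha(Z)$, and
Lemma~\ref{lem:germ} gives $\F_+(Z)=\F_\alpha(Z)$.

(ii) Fix an edge $e$. For $k<\alpha$ and $h\in\Hd^\alpha$, we claim that
\[
  h_e^{(k)}=\sum_{j\le k}c_{kj}\,(D_jh)_e,\qquad
  c_{kj}\in W^{\alpha-k,\infty}(e),\qquad
  c_{kk}=\pm a^{-\lceil k/2\rceil},
\]
with $c_{kj}$ independent of $h$. This follows by induction, on differentiating and
using \eqref{eq:system}. The new coefficients have the stated regularity because
$a^{-1}\in W^{\alpha-1,\infty}(e)$, and because $\kappa^2\in W^{\alpha-2,\infty}(e)$
first appears in $h_e''$.

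The right-hand sides are continuous, so $h_e\in C^{\alpha-1}(e)$. Set
$u_e^{(k)}=\sum_{j\le k}c_{kj}(D_ju)_e$. Then $\E(X_hu_e^{(k)}(t))=h_e^{(k)}(t)$
for all $h$, so the $u_e^{(k)}$ are the weak derivatives of $u_e$ and are weakly
continuous. The triangular matrix $(c_{kj}(t))$ is invertible, so at each point
they have the same span as the $(D_ku)_e$. The last assertion follows from
Theorem~\ref{thm:main} and from (i) with $Z=\partial S$.
\end{proof}

\section{Discussion}

In the proof of Theorem~\ref{thm:main}, the vertex conditions are used only through
two properties: they are local, and the form domain is closed under taking negative
parts. This is why the domains of the higher powers of $L$ never have to be
described. For non-integer $\alpha$, the proof also locates the failure of the
Markov property. The set $S$ in Step~1 can be an arbitrarily short interval around
any interior point of an edge.

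The one-dimensional structure matters most in Lemmas~\ref{lem:approx}
and~\ref{lem:bump}. In higher dimensions, the analogue of the former is a problem
of spectral synthesis \cite{PittRobeva}, and the construction in the latter has no
evident counterpart for measurable coefficients. We have not revisited the edge and
conditional representations that \cite{BSW} derives from the Markov property.

\appendix
\section{Auxiliary results for Sections~\ref{sec:gwm} and~\ref{sec:proofs}}

The first two lemmas are standard; for the second, see \cite{Mandrekar}. The third
is needed only to extend the converse in Theorem~\ref{thm:main} to coefficients
that are not smooth.

\begin{Lemma}\label{lem:embed}
If $\alpha>1/2$, then $\Hd^\alpha$ embeds continuously in $C(\Gamma)$.
\end{Lemma}

\begin{proof}
Integrating $(f^2)'=2ff'$ along each edge gives
$\|f\|_\infty^2\le C\|f\|_0\|f\|_1$ for $f\in H^1(\Gamma)$. Write
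$h=\sum_{j\ge j_0}h_j$, where $h_j$ is the spectral projection of $h$ onto
$[4^j,4^{j+1})$. Then
$\|h_j\|_\infty\le C2^{j/2}\|h_j\|_0\le C2^{j(1/2-\alpha)}\|h\|_\alpha$, which is
summable.
\end{proof}

\begin{Lemma}\label{lem:germ}
For every GRF $u$ and every $A\subset\Gamma$, we have $\F_+(A)=\sigma(H_+(A))$.
\end{Lemma}

\begin{proof}
Let $P_k$ be the projection onto $H(A_{1/k})$. These projections converge strongly
to the projection onto $H_+(A)$. For $X\in H(\Gamma)$,
\[
  \E\bigl(e^X\,|\,\F(A_{1/k})\bigr)
  =\exp\bigl(P_kX+\tfrac12\E[(X-P_kX)^2]\bigr).
\]
Letting $k\to\infty$ shows that $\E(e^X|\F_+(A))$ is
$\sigma(H_+(A))$-measurable. The variables $e^X$ span a dense subspace of
$L_2(\F(\Gamma))$, so $\F_+(A)\subset\sigma(H_+(A))$. The other inclusion is clear.
\end{proof}

A \emph{bump} is a continuous, nonnegative, nonzero function with compact support
in the interior of an edge.

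\begin{Lemma}\label{lem:bump}
For every integer $n\ge0$, every open interval $I$ in an edge contains the support
of a bump in $D(L^n)$.
\end{Lemma}

\begin{proof}
On the edge, Picard iteration gives a Lipschitz solution $\phi\ge1$ of
$\phi(x)=1+\int_0^xa(y)^{-1}\int_0^y\kappa^2\phi\;dy$. Thus
$(a\phi')'=\kappa^2\phi$. Suppose that $q$ is Lipschitz with compact support in
$I$, and that $p=a\phi^2q'$ is Lipschitz. Then $a(\phi q)'=(a\phi')q+p/\phi$ is
Lipschitz, so $\phi q\in D(L)$, and differentiating gives
\begin{equation}\label{eq:factor}
  L(\phi q)=-p'/\phi .
\end{equation}

Let $\omega$ be a bounded positive weight. For bumps $b_1,b_2$ with $\supp b_1$ to
the left of $\supp b_2$, put
\[
  B_\omega(b_1,b_2)(x)=\int_0^x\omega\,
  \Bigl(\frac{b_1}{\int\omega b_1}-\frac{b_2}{\int\omega b_2}\Bigr).
\]
This function rises from $0$ to $1$ and then falls back to $0$. So it is a
Lipschitz bump, supported in the convex hull of the two supports.

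We now use induction on $n$, the case $n=0$ being trivial. Take bumps
$b_1,\dots,b_4\in D(L^n)$ supported in four disjoint subintervals of $I$, ordered
from left to right. Set
\[
  p_1=B_\phi(b_1,b_2),\qquad p_2=B_\phi(b_3,b_4),\qquad
  q=B_{1/(a\phi^2)}(p_1,p_2).
\]
Then $p=a\phi^2q'$ is a linear combination of $p_1$ and $p_2$, so $p'/\phi$ is a
linear combination of $b_1,\dots,b_4$. By \eqref{eq:factor}, the bump $\phi q$
belongs to $D(L^{n+1})$.
\end{proof}

\end{document}
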